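\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sp}{\mathrm{Sp}_1}
\newcommand{\w}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\subjclass[2020]{53A10, 53C38}

\begin{document}

\title[Rigidity of the Lawson--Osserman cone]{Constant Jordan angles and the Lawson--Osserman cone: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost, Xin and Yang proved that a coassociative graph with constant Jordan angles, and with at most two distinct normal angles, is flat or lies in a translate of the Lawson--Osserman cone. We give a short proof, which diagonalizes the differential of the graphing map by two unit quaternions and integrates the structure equations explicitly. Their vanishing theorem for minimal graphs is obtained by showing that the graphing map is harmonic for the Euclidean metric.
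\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cone of Lawson and Osserman \cite{l-o} is the basic counterexample in the Bernstein problem for higher codimension. It is a Lipschitz minimal graph over $\R^4$ that is not flat, and it is coassociative in $\R^7$ \cite{h-l}. Its normal spaces all make the same Jordan angles with a fixed $3$-plane. Jost, Xin and Yang \cite{j-x-y} showed that this property, together with a bound on the number of distinct angles, singles it out among nonflat coassociative graphs. The purpose of this note is to give a simpler proof of their theorem.

We first fix the terminology.

\subsection{Jordan angles and singular values}
Let $P,Q$ be subspaces of equal dimension in a Euclidean space. Their \textit{Jordan angles} are the numbers $\theta\in[0,\pi/2]$ whose cosines are the singular values of the orthogonal projection $P\to Q$. A submanifold $M^n\subset\R^{n+m}$ has \textit{constant Jordan angles} (CJA) relative to an $m$-plane $Q_0$ if the angles between its normal spaces and $Q_0$, counted with multiplicity, are the same at all points. As in \cite{j-x-y}, $g^N$ is the number of distinct ones, and $g^T$ is the corresponding number for the tangent spaces and $Q_0^\perp$.

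Let $M$ be the graph of a smooth map $f:D\to\R^m$, and let $Q_0=\R^m$. Here and below $D\subset\R^n$ is a domain, that is, a connected open set. With $L=df$, the tangent vectors of $M$ are $(v,Lv)$ and the normal vectors are $(-L^*y,y)$. So the numbers $\tan^2\theta$ are the eigenvalues of $L^*L$ for the tangent angles, and those of $LL^*$ for the normal angles. Thus \textit{$M$ has CJA exactly when $df$ has constant singular values}, and $g^T$, $g^N$ count the distinct eigenvalues of $L^*L$, $LL^*$.

\subsection{Coassociative graphs and the Lawson--Osserman cone}
The octonions $\OO=\HH\oplus\HH e$ carry the product
\begin{equation}\label{oct}
(a+be)(c+de)=(ac-\bar db)+(da+b\bar c)e,\qquad a,b,c,d\in\HH.
\end{equation}
A $4$-dimensional submanifold of $\im\OO=\im\HH\oplus\HH e$ is \textit{coassociative} if $\R\oplus N$ is a subalgebra of $\OO$ for each of its normal spaces $N$. Coassociative submanifolds are minimal \cite[Chapter IV]{h-l}; this is the only result that we shall quote. The graph of $f:D\subset\HH\to\im\HH$ is the set $\{f(x)+xe:x\in D\}$. For a unit element $\ep\in\im\HH$, the \textit{Lawson--Osserman cone} is the graph of
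\[
\eta(x)=\frac{\sqrt5}{2|x|}\,\bar x\ep x,\qquad x\in\HH\setminus\{0\}.
\]

The Jordan angles of this cone were computed in the appendix of \cite{j-x-y0}. They correspond to the nonzero singular values $\sqrt5/2,\sqrt5,\sqrt5$. Xu, Yang and Zhang \cite{x-y-z} later constructed many more minimal cones with CJA, and Ding and Zhang \cite{d-z} proved a rigidity theorem of a different kind, for minimal submanifolds of $S^6$ close to the link of the cone. For the two theorems below, the only earlier proofs we know are those of Jost, Xin and Yang.

\subsection{Main results}\label{results}
Section \ref{s2} treats minimal graphs of any dimension and codimension. It disposes of the degenerate cases of the main theorem, and it also yields \cite[Theorem 1.1]{j-x-y}:

\begin{thm}\label{t1}
Suppose that the graph of a smooth map $f:D\subset\R^n\to\R^m$ is minimal and has CJA relative to $\R^m$, with $g^N,g^T\le2$. Then $f$ is affine.
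\end{thm}

Section \ref{s3} proves the main theorem, \cite[Theorem 1.2]{j-x-y}. We omit the hypothesis $g^T\le3$ stated there, since it follows from $g^N\le 2$.

\begin{thm}\label{t2}
Suppose that the graph of a smooth map $f:D\subset\HH\to\im\HH$ is coassociative and has CJA relative to $\im\HH$, with $g^N\le2$. Then either $f$ is affine, or
\[
f(x)=\eta(x-x_0)+y_0
\]
for some $x_0\in\HH$, some $y_0\in\im\HH$ and some unit element $\ep\in\im\HH$.
\end{thm}

The proof in \cite{j-x-y} develops formulas for the second fundamental form of a CJA submanifold and for its covariant derivative. It then excludes four ranges of angles, and identifies the cone in eight further steps, using the Frobenius theorem twice. We work instead on the flat domain $D$ and never introduce the second fundamental form. Once $df$ is diagonalized, the identities $d(dx)=0$ and $d(df)=0$ leave two unknown functions. One further differentiation forces the constant $\sqrt5$ in the nonflat case, and explicit primitives of $dx$ and $df$ then give the formula for $\eta$.

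Several ingredients are borrowed. The last step of Proposition \ref{flat} comes from the familiar proof of Liouville's theorem on maps with differential in $SO(n)$; see \cite{f-j-m}. The action of $\Sp\times\Sp$ behind our frames, where $\Sp$ is the group of unit quaternions, is taken from Harvey and Lawson \cite{h-l}. At a single point, the normal form in Lemma \ref{frame} is a version of \cite[Proposition 3.1]{j-x-y}; we prove it directly. The method is Cartan's moving frame, which has been applied to coassociative cones before, for instance by Fox \cite{fox}.

\section{A vanishing theorem for minimal graphs with CJA}\label{s2}

In this section $f_i=\partial_if$, and $\Delta$ is the Euclidean Laplacian of $D$.

\begin{pro}\label{flat}
Let $f:D\to\R^m$ have a minimal graph, and let $df$ have constant singular values. Then $f$ is affine in each of the following cases:

(i) the nonzero singular values, if there are any, are all equal;

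(ii) $df$ is surjective and $g^T\le2$.
\end{pro}

\begin{proof}
The induced metric $g=I+L^*L$ has constant determinant, so the minimal surface system reads
\begin{equation}\label{mse}
\sum_i\partial_ig^{ij}=0,\qquad \sum_{i,j}\partial_i(g^{ij}f_j)=0.
\end{equation}
The function $|df|^2$ is constant as well. We claim that $\Delta f=0$.

(i) Here $Lg^{-1}=(1+\la^2)^{-1}L$, where $\la$ is the common singular value. The second equation in \eqref{mse} is therefore $\Delta f=0$.

(ii) There are constants $\mu_1,\mu_2$ with $(g-\mu_1I)(g-\mu_2I)=0$, that is, $g=(\mu_1+\mu_2)I-\mu_1\mu_2g^{-1}$. By the first equation in \eqref{mse},
\[
0=\sum_i\partial_ig_{ij}=\lan\Delta f,f_j\ran+\tfrac12\partial_j|df|^2=\lan\Delta f,f_j\ran .
\]
The vectors $f_j$ span $\R^m$, so $\Delta f=0$.

In both cases $0=\frac12\Delta|df|^2=\sum_{i,j}|f_{ij}|^2$, and $f$ is affine.
\end{proof}

Theorem \ref{t1} follows. Indeed, if (i) fails, then $LL^*$ has two distinct nonzero eigenvalues. As $g^N\le2$, it has no zero eigenvalue, and (ii) holds.

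\section{Coassociative graphs with CJA}\label{s3}

Let $f$ satisfy the hypotheses of Theorem \ref{t2}. In view of Proposition \ref{flat}(i), we assume in \S\ref{s31} and \S\ref{s32} that $df$ has two distinct nonzero singular values. Since $g^N\le2$, it then has rank $3$, and one of these two values is double.

\subsection{A normal form for the differential}\label{s31}

\begin{lem}\label{frame}
Each point of $D$ lies in a ball $U$ on which there are smooth maps $p,q:U\to\Sp$ with
\begin{equation}\label{normal}
df(pv\bar q)=q\,\Lambda(v)\,\bar q\qquad\text{for all }v\in\HH .
\end{equation}
Here $\Lambda=\la\operatorname{diag}(0,\ka,1,1)$ in the basis $1,i,j,k$, where $\la\neq 0,\pm1$ is a real constant and $\ka=2/(\la^2-1)\ne0,\pm1$.
\end{lem}

\begin{proof}
On a small ball $U$, let $u:U\to\Sp$ be a smooth map spanning $\ker L$. The image of $L^*$ is $u^\perp=u\im\HH$, so $L^*y=uSy$ for a smooth field $S$ of endomorphisms of $\im\HH$. The normal vectors are $\nu(y)=y-(uSy)e$ with $y\in\im\HH$, and \eqref{oct} gives
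\begin{equation}\label{prod}
\nu(y)\nu(z)=yz+(Sz)(Sy)-\big(u\,[(Sz)y-(Sy)z]\big)e .
\end{equation}
This product lies in $\R\oplus\nu(\im\HH)$. Hence the real part $\lan Sy,z\ran-\lan Sz,y\ran$ of the square bracket vanishes. So $S$ is symmetric, and $L(uy)=Sy$.

Up to sign, the eigenvalues $\la_1,\la_2,\la_3$ of $S$ are the nonzero singular values of $df$. By continuity they are constant, and we label them so that $|\la_1|\ne|\la_2|=|\la_3|$. After shrinking $U$, choose a corresponding smooth, positively oriented, orthonormal eigenframe. It can be written as $qi\bar q,\,qj\bar q,\,qk\bar q$ with $q:U\to\Sp$ smooth. Then \eqref{normal} holds with $p=uq$ and $\Lambda=\operatorname{diag}(0,\la_1,\la_2,\la_3)$.

For $y=qi\bar q$ and $z=qj\bar q$, the product \eqref{prod} is $(1-\la_1\la_2)yz+(\la_1+\la_2)(uyz)e$. It must equal $(1-\la_1\la_2)\nu(yz)$, so
\[
\la_1+\la_2+\la_3=\la_1\la_2\la_3 .
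\]
If $\la_3=-\la_2$, this would give $\la_1=0$. Hence $\la_2=\la_3=:\la$, and $\ka:=\la_1/\la\neq0,\pm1$ satisfies $\ka(\la^2-1)=2$.
\end{proof}

\subsection{The structure equations}\label{s32}
Write $\HH=\C\oplus\C j$, so that $jz=\bar zj$ for $z\in\C$. Define real $1$-forms $\om_0,\om_1,a,b$ and complex $1$-forms $\xi=\om_0+i\om_1$, $\zeta,\alpha,\beta$ on $U$ by
\[
\bar p\,dx\,q=\xi+\zeta j,\qquad \bar p\,dp=ia+\alpha j,\qquad \bar q\,dq=ib+\beta j,
\]
and put $\gamma=a-b$. The forms $\om_0,\om_1,\zeta,\bar\zeta$ are a basis of the complex $1$-forms at each point. By \eqref{normal},
\begin{equation}\label{dxdf}
dx=p\,(\xi+\zeta j)\,\bar q,\qquad df=\la\,q\,(i\ka\om_1+\zeta j)\,\bar q .
\end{equation}

The identity $d(dx)=0$ says that
\[
d(\xi+\zeta j)=-(ia+\alpha j)\w(\xi+\zeta j)-(\xi+\zeta j)\w(ib+\beta j).
\]
Its components along $\R i$ and $\C j$ are
\begin{equation}\label{ddx}
\begin{aligned}
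d\om_1&=-\gamma\w\om_0+\im\big((\alpha+\beta)\w\bar\zeta\big),\\
d\zeta&=-i(a+b)\w\zeta-\alpha\w\bar\xi+\beta\w\xi ,
\end{aligned}
\end{equation}
where $\im\phi=(\phi-\bar\phi)/(2i)$ for a complex form $\phi$. The identity $d(df)=0$ gives the same equations with $(a,\alpha,\xi)$ replaced by $(b,\beta,i\ka\om_1)$:
\begin{equation}\label{ddf}
\ka\,d\om_1=2\im(\beta\w\bar\zeta),\qquad d\zeta=-2ib\w\zeta+2i\ka\,\beta\w\om_1 .
\end{equation}
Finally, $d(\bar p\,dp)=-\bar p\,dp\w\bar p\,dp$ and its analogue for $q$ read
\begin{equation}\label{mc}
i\,da=\alpha\w\bar\alpha,\quad d\alpha=-2ia\w\alpha,\quad
i\,db=\beta\w\bar\beta,\quad d\beta=-2ib\w\beta .
\end{equation}

We compare \eqref{ddx} with \eqref{ddf}, using the abbreviations
\[
c=\frac{2(1-\ka)}{\ka}\ne0,\qquad \tau=\om_0-i(1+\ka)\om_1 .
\]

\begin{lem}\label{first}
There are smooth functions $s:U\to\R$ and $w:U\to\C$ such that
\begin{equation}\label{conn}
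\gamma=-c\ka s\,\om_0,\qquad \beta=is\zeta+w\tau,\qquad \alpha=(1+c)\beta-ic(1+\ka)s\zeta .
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=\alpha-(1+c)\beta$. Eliminating $d\om_1$ and $d\zeta$ between \eqref{ddx} and \eqref{ddf}, and using $(1+c)\bar\xi-\xi+2i\ka\om_1=c\tau$, we get
\begin{gather}
\im(\sigma\w\bar\zeta)=\gamma\w\om_0,\label{e1}\\
i\gamma\w\zeta+\sigma\w\bar\xi+c\,\beta\w\tau=0.\label{e2}
\end{gather}
The forms $\zeta,\bar\xi,\tau$ are independent and do not involve $\bar\zeta$. So the terms of \eqref{e2} containing $\bar\zeta$ show that $\gamma$ and $\sigma$ have no $\bar\zeta$-component. Being real, $\gamma$ is a combination of $\om_0,\om_1$. Write $\sigma=h\zeta+\sigma'$, with $\sigma'$ a combination of $\om_0,\om_1$. Then \eqref{e1} becomes
\[
(h+\bar h)\,\zeta\w\bar\zeta+\sigma'\w\bar\zeta-\overline{\sigma'}\w\zeta=2i\,\gamma\w\om_0 .
\]
The four terms involve different basis $2$-forms, so each vanishes. Thus $\gamma$ is a multiple of $\om_0$, and $\sigma=-ic(1+\ka)s\zeta$ for a real function $s$. Since $(1+\ka)\bar\xi=\tau+\ka\om_0$, equation \eqref{e2} now reads
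\[
i(\gamma+c\ka s\,\om_0)\w\zeta+c\,(\beta-is\zeta)\w\tau=0 .
\]
As $\om_0\w\zeta\w\tau\ne0$, wedging with $\tau$ gives $\gamma=-c\ka s\,\om_0$. It follows that $\beta-is\zeta$ is a multiple of $\tau$.
\end{proof}

\begin{lem}\label{second}
We have $sw=0$, $(2\ka-1)s=0$ and $ds=-2\ka s^2\om_1$.
\end{lem}

\begin{proof}
By \eqref{ddf} and \eqref{mc}, the operator $\phi\mapsto d\phi+2ib\w\phi$ sends $\alpha$ to $-2i\gamma\w\alpha$, sends $\beta$ to $0$, and sends $\zeta$ to $2i\ka\,\beta\w\om_1$. Apply it to the last equation of \eqref{conn} and divide by $ic$:
\[
(1+\ka)\,(ds\w\zeta+2i\ka s\,\beta\w\om_1)+2\ka s\,\om_0\w\alpha=0 .
\]
By \eqref{conn}, $\beta=is\zeta+w\tau$ and $\alpha=i(2\ka-1)s\zeta+(1+c)w\tau$. Hence
\[
\big[(1+\ka)(ds+2\ka s^2\om_1)+2i\ka(2\ka-1)s^2\om_0\big]\w\zeta
=2ic\ka(1+\ka)\,sw\,\om_0\w\om_1 .
\]
Wedging with $\zeta$ gives $sw=0$, so the square bracket is a multiple of $\zeta$. Its imaginary part is a multiple of $\om_0$, which is possible only if the bracket is zero. Its imaginary and real parts now give the other two assertions.
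\end{proof}

\subsection{Recovering the Lawson--Osserman cone}

\begin{pro}\label{local}
Let $f$ satisfy the hypotheses of Theorem \ref{t2}. Then each point of $D$ lies in a ball $U$ on which $f$ is affine, or equals $\eta(x-x_0)+y_0$ for some $\ep$, $y_0$ and $x_0\notin U$.
\end{pro}

\begin{proof}
By Proposition \ref{flat}(i), we may assume that Lemmas \ref{frame}--\ref{second} apply. Along any path in $U$, the equation $ds=(-2\ka s\om_1)\,s$ is a homogeneous linear ODE for $s$ with continuous coefficient. So $s$ vanishes everywhere or nowhere.

\textbf{Case I.} $s\equiv0$. Then $\gamma=0$, $\beta=w\tau$ and $\alpha=(1+c)\beta$. By \eqref{mc},
\[
0=i\,d\gamma=\alpha\w\bar\alpha-\beta\w\bar\beta=c(c+2)|w|^2\,\tau\w\bar\tau .
\]
Since $c+2=2/\ka$ and $\tau\w\bar\tau=2i(1+\ka)\,\om_0\w\om_1\ne0$, we get $w=0$. Hence $\bar p\,dp=\bar q\,dq=ia$ and $da=0$. Writing $a=dt$, we have $p=p_0\exp(it)$ and $q=q_0\exp(it)$ with $p_0,q_0$ constant. Conjugation by $\exp(it)$ fixes $\C$ and rotates $\C j$, so it commutes with $\Lambda$. Therefore \eqref{normal} also holds with $p_0,q_0$ in place of $p,q$, and $df$ is constant.

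\textbf{Case II.} $s$ vanishes nowhere. By Lemma \ref{second}, $w=0$ and $\ka=1/2$. Thus $\la^2=5$ and $c=2$, and with $r=1/s$ we have
\[
\alpha=0,\qquad r\beta=i\zeta,\qquad r\gamma=-\om_0,\qquad dr=\om_1 .
\]
The definitions of $a,b,\alpha,\beta$ and \eqref{dxdf} now give
\begin{align*}
d(pi\bar p)&=p\,(-2i\alpha j)\,\bar p=0,\\
d(r\,pi\bar q)&=p\,\big(i\,dr-r\gamma-ir(\alpha+\beta)j\big)\,\bar q=p\,(\xi+\zeta j)\,\bar q=dx,\\
d(r\,qi\bar q)&=q\,(i\,dr-2ir\beta j)\,\bar q=q\,(i\om_1+2\zeta j)\,\bar q=(2/\la)\,df .
\end{align*}
So $\ep_0=pi\bar p$ is a constant unit element of $\im\HH$, and there are constants $x_0\in\HH$ and $y_0\in\im\HH$ with
\[
x-x_0=r\,pi\bar q,\qquad
f-y_0=\frac{\la r}{2}\,qi\bar q=\frac{\la}{2r}\,\overline{(x-x_0)}\,\ep_0\,(x-x_0).
\]
Since $|x-x_0|=|r|>0$ and $|\la|=\sqrt5$, this says that $x_0\notin U$ and $f(x)=\eta(x-x_0)+y_0$, with $\ep=\operatorname{sgn}(\la r)\,\ep_0$.
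\end{proof}

We pass to the global statement in the slightly more general form of \cite[Theorem 3.1]{j-x-y}.

\begin{thm}\label{t3}
Let $M\subset\im\OO$ be a connected coassociative submanifold with CJA relative to $\im\HH$. If $g^N\le2$ and no normal Jordan angle equals $\pi/2$, then $M$ is an open subset of an affine $4$-plane or of a translate of a Lawson--Osserman cone.
\end{thm}

\begin{proof}
As no angle equals $\pi/2$, $M$ is locally a graph over $\HH e$. By Proposition \ref{local}, each point of $M$ has a neighborhood contained in the graph of an affine map or of a map $\eta(x-x_0)+y_0$. Each such map is continuous on $\HH$ (with $\eta(0)=0$) and real analytic away from at most one point. So two of them that agree on a nonempty open set agree everywhere. The map attached to a point of $M$ is therefore unique and locally constant. Since $M$ is connected, it is the same for all points.
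\end{proof}

Taking $M$ to be the graph of $f$, we obtain Theorem \ref{t2} of \S\ref{results}.

\end{document}
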